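\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{claim}{Claim}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\begin{document}

\title{The distribution that minimizes the mean score in random sequence comparison}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent Let $l_n(p)$ be the mean length per letter of the longest common
subsequence of two independent words of $n$ i.i.d.\ letters with law $p$ on a
$k$-letter alphabet, and let $l(p)$ be its limit. We prove that, for all large
$k$ and all $n\le\exp(k^\alpha)$, the uniform law is the unique minimizer of
$l_n$. Here $\alpha>0$ is an absolute constant. Consequently the uniform law
minimizes the Chv\'atal--Sankoff constant $l(p)$ up to an error that is
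exponentially small in a power of $k$. The proof exchanges two letters on a
small cluster of positions, chosen so that the nearly optimal alignments are
preserved.
\end{abstract}

\paragraph{AMS.} 60C05, 60K35, 60E15

\section{Introduction}

Let $p$ be a probability distribution on a finite alphabet, and let
$X_1,X_2,\ldots,Y_1,Y_2,\ldots$ be independent letters with law $p$. Write
$L(U;V)$ for the length of a longest common subsequence (LCS) of the words $U$
and $V$, and put
$$L_n:=L(X_1,\ldots,X_n;Y_1,\ldots,Y_n),\qquad l_n(p):=\frac{EL_n}{n}.$$
Superadditivity gives $l(p):=\lim_n l_n(p)=\sup_n l_n(p)$ \cite{CS}. For the
uniform law $u=u_k$ on $k$ letters, $l(u)$ is the Chv\'atal--Sankoff constant.

Much of what is known about the size of $l(p)$ concerns this one law. There are
computer-assisted bounds for small $k$ \cite{Lueker,Heineman}, and Kiwi, Loebl
and Matou\v{s}ek \cite{KLM} proved that $\sqrt k\,l(u_k)\to2$. For a general
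law, Alexander \cite{Alexander} showed that
\begin{equation}\label{rate}
0\le l(p)-l_n(p)\le C\sqrt{\frac{\ln n}{n}}\qquad(n\text{ even}),
\end{equation}
where $C$ is absolute. Lember, Matzinger and Torres \cite{LMT} improved the
constant, extended the bound to general scoring schemes, and derived
confidence intervals for $l(p)$. Such intervals treat one law at a time. They
leave aside a basic question about the dependence on $p$: \emph{are two
unrelated words least similar when their letters are uniform?} For binary words
the question is attributed, as far as we recall, to D.~Aldous.

For $n=1$ the answer is yes, because $l_1(p)=\sum_ap_a^2$. Closely related
statements are false, however. If the words have lengths $1$ and
$n\ge3k\ln k$, the mean score is $1-\sum_ap_a(1-p_a)^n$, and for large $k$ a law
with $p_1=1/n$ gives a smaller value than $u_k$. For two i.i.d.\ random
permutations, Houdr\'e and Xu \cite{HX} showed that the uniform law does not
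minimize the mean LCS.

We prove the following.

\begin{theorem}\label{thm}
There are absolute constants $\alpha,c>0$ and $k_0$ such that, for all
$k\ge k_0$, all $1\le n\le\exp(k^\alpha)$ and every law $p$ on $k$ letters,
\begin{equation}\label{main}
l_n(p)\ \ge\ \big(1+c\,\|p-u_k\|_1^2\big)\,l_n(u_k).
\end{equation}
In particular, $u_k$ is the unique minimizer of $l_n$.
\end{theorem}

The theorem comes from a formula for the gradient of the polynomial
$p\mapsto l_n(p)$. Let $\mathcal P_k$ be the set of laws on at most $2k$ letters
with $\max_ap_a\le40/k$.

\begin{theorem}\label{thm2}
Let $k$ and $n$ be as in Theorem \ref{thm}. For every $p\in\mathcal P_k$ there
is a number $h=h_n(p)\ge c\min(n,\sqrt k)$ such that, for all letters $a,b$,
\begin{equation}\label{grad}
\frac{\partial l_n}{\partial p_a}-\frac{\partial l_n}{\partial p_b}
=2h\,(p_a-p_b)(1+\zeta_{ab}),\qquad|\zeta_{ab}|\le k^{-1/4}.
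\end{equation}
In particular, $l_n$ is strictly Schur convex on $\mathcal P_k$.
\end{theorem}

Three comments are in order.
\begin{enumerate}
\item Inequality \eqref{main} has no error term, and it holds as soon as the
alphabet is polylogarithmic in the word length. It applies to laws arbitrarily
close to $u_k$, which cannot be compared with $u_k$ through an asymptotic
formula such as that of \cite{KLM}. We know of no earlier inequality of this
kind for long words.

\item Two ingredients are needed. Lemma \ref{few} says that, with overwhelming
probability, every letter has few possible partners in nearly optimal
alignments. Its proof uses the comparison of small blocks with random
permutations from \cite{KLM}, a count of partitions of an alignment as in
\cite{Alexander,LMT}, and a straightness argument in the spirit of
\cite{Newman}. Lemma \ref{swap} constructs an involution that exchanges two
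letters on a cluster of positions. This is modelled on Kempe chains in graph
colouring and on cluster moves for the Potts model \cite{WSK}. The difference
is that here the graph defining the cluster depends on the letters being
exchanged.

\item The results stop short of the full question. They say nothing about
small alphabets, and for the limit $l(p)$ an exponentially small error remains
(Corollary \ref{cor}). The rate \eqref{rate} is used here but is not improved;
its conjectured order is $n^{-2/3}$ \cite{BC}.
\end{enumerate}

\section{Distribution-free bounds for $l$}

\begin{corollary}\label{cor}
For all large $k$ and every law $p$ on $k$ letters,
$$l(p)\ \ge\ \big(1+c\,\|p-u_k\|_1^2\big)\,l(u_k)-\exp(-k^\alpha/3).$$
Hence $l(p)>l(u_k)$ whenever $\|p-u_k\|_1\ge\exp(-k^\alpha/7)$.
\end{corollary}

\begin{proof}
Let $n$ be the largest even integer not exceeding $\exp(k^\alpha)$. Combine
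$l(p)\ge l_n(p)$ with \eqref{main}, and apply \eqref{rate} to $u_k$. For the
second statement use $l(u_k)\ge l_1(u_k)=1/k$.
\end{proof}

For bounds obtained by simulation nothing is lost, since $l(p)\ge l_n(u_k)$ for
$k$ and $n$ as in Theorem \ref{thm}. Let $\bar L_n$ be the average of $L_n/n$
over $r$ independent pairs of \emph{uniform} words. By McDiarmid's inequality,
used as in \cite{LMT}, with probability at least $1-\eta$,
$$l(p)\ \ge\ \bar L_n-\sqrt{\frac{\ln(1/\eta)}{rn}}\qquad
\text{simultaneously for all laws $p$ on $k$ letters.}$$

\section{Proof of the main result}

Until the proof of Theorem \ref{thm} itself, we assume $p\in\mathcal P_k$. Thus
$$\rho:=\sum_ap_a^2\in\Big[\frac1{2k},\frac{40}k\Big].$$
The symbols $c,C$ denote positive absolute constants that may change from line
to line, and $k$ is always large.

Let $\Lambda(\mu)$ be the length of a longest increasing chain in a homogeneous
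Poisson process of total mean $\mu$ in a rectangle. We use two known facts.
The upper-tail large deviation theorem of Sepp\"al\"ainen \cite{Sep}, whose
bound holds at every finite size by superadditivity, gives
$$P\big(\Lambda(\mu)\ge2\sqrt\mu+x\mu^{1/6}\big)\le e^{-cx^{3/2}},\qquad
0\le x\le\mu^{1/3}.$$
The Tracy--Widom limit theorem \cite{BDJ} gives
$P(\Lambda(\mu)\ge2\sqrt\mu+\mu^{1/6})\ge c$ for large $\mu$.

For a large number $\lambda$, put $\kappa(\mu):=\mu^{1/6}(\ln\lambda)^{2/3}$.
There are then absolute constants $D_1,D_2\ge1$ such that, for
$\lambda\le\mu\le\lambda^3$,
\begin{align}
P\big(\Lambda(\mu)\ge2\sqrt\mu+D_1\kappa(\mu)\big)&\le\lambda^{-6},\label{up}\\
P\big(\Lambda(\mu)\ge2\sqrt\mu+(D_1+2)\kappa(\mu)\big)&\ge\lambda^{-D_2}.\label{low}
\end{align}
The first bound is immediate. For the second, take
$r=\lceil(D_1+2)^{3/2}\ln\lambda\rceil$ diagonal subrectangles, each of mean
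$\mu/r^2$. With probability at least $c^r$, each contains a chain with excess
$(\mu/r^2)^{1/6}$. The total excess is then $r^{2/3}\mu^{1/6}$.

We now fix the parameters. Let $\varepsilon:=1/(100(D_2+10))$, and let
$\delta\in(0,0.04]$ be a small absolute constant, to be chosen in Claim
\ref{slope}. Put
$$\lambda:=k^\varepsilon,\quad m:=\lceil\lambda^{D_2+1}\rceil,\quad
R:=\lceil\lambda^\delta\rceil+3,\quad g:=R^2+2R,\quad\alpha:=\varepsilon\delta.$$
Then
\begin{equation}\label{param}
\ln n\le\lambda^\delta,\qquad g\le\lambda^{0.1},\qquad m\lambda^8\le k^{0.01}.
\end{equation}
An event holds \emph{with overwhelming probability} (w.o.p.) if it fails with
probability at most $\exp(-c\lambda^{0.2})$. An intersection of $Cn^C$ such
events also holds w.o.p.

\subsection{The direction of nearly optimal alignments}

A \emph{cell} is a pair $(i,j)$, made up of position $i$ of $X$ and position
$j$ of $Y$. It is a \emph{match} if $X_i=Y_j$. A \emph{chain} is a set of
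matches that is strictly increasing in both coordinates. A \emph{box} is a
product $I\times J$ of integer intervals, and its \emph{score} is $L(X_I;Y_J)$.

A \emph{path} is a lattice path with steps $(1,0)$, $(0,1)$ and $(1,1)$, where
a diagonal step may end at $(i,j)$ only if this cell is a match. Its
\emph{score} is the number of diagonal steps. If its displacement is $(x,y)$,
its \emph{length} is $x+y$ and its \emph{aspect ratio} is $\max(x/y,y/x)$. A
path from $(0,0)$ to $(n,n)$ is \emph{$g$-optimal} if its score is at least
$L_n-g$. Each of its subpaths is then within $g$ of the best score between its
own endpoints.

Let $f(x,y)$ be the mean score of an $x\times y$ box. The function $f$ is
symmetric, nondecreasing and superadditive.

\begin{claim}\label{means}
For all $x,y$ we have $f(x,y)\le C\sqrt{xy/k}$. If $xy\ge k/80$ and
$k^{-1/2}\le x/y\le k^{1/2}$, then
\begin{equation}\label{incr}
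f(x,y)-f(x,y-t)\ge c\,t\sqrt{\frac{x}{yk}},\qquad0\le t\le y.
\end{equation}
\end{claim}

\begin{proof}
For $xy\le k$ use $f(x,y)\le xy\rho$. Otherwise, note that a chain of size $s$
exists with probability at most
$\binom xs\binom ys\rho^s\le(Cxy/(ks^2))^s$. This proves the upper bound.

Next we show that $f(x,y)\ge c\sqrt{xy/k}$ if $xy\ge k/80$ and
$1/k\le x/y\le k$. For $xy\le k$, the number $Z$ of matches satisfies
$$EZ^2\le\big(1+40(x+y)/k+xy\rho\big)EZ\le C\,EZ,$$
so $P(Z>0)\ge c\,EZ\ge c$. For $xy>k$, apply this to
$\lceil\sqrt{xy/k}\,\rceil$ equal diagonal boxes, whose areas lie between
$k/16$ and $k$.

Optimal paths from $(0,0)$ to $(x,y+1)$ and from $(0,1)$ to $(x,y)$ share a
lattice point. Exchanging their tails gives the standard inequality
$f(x,y+1)+f(x,y-1)\le2f(x,y)$. So $f$ is concave in $y$, and for every integer
$T>1$,
$$f(x,y)-f(x,y-t)\ge t\,\frac{f(x,Ty)-f(x,y)}{(T-1)y}.$$
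For a large absolute constant $T$, the two bounds on $f$ give \eqref{incr}.
\end{proof}

\begin{claim}\label{slope}
If $\delta$ is small enough, the following holds w.o.p. Every subpath of length
at least $\lambda\sqrt k$ of every $g$-optimal path has aspect ratio at most
$\lambda^{0.1}$.
\end{claim}

\begin{proof}
The score $F$ of a box changes by at most one when a letter changes, and the
event $F\ge s$ is certified by $2s$ letters. Talagrand's inequality \cite{Tal}
therefore gives $P(|F-EF|\ge t)\le C\exp(-ct^2/(EF+t))$. By Claim \ref{means},
w.o.p.\ every $x\times y$ box in $[1,n]^2$ satisfies
\begin{equation}\label{conc}
|F-f(x,y)|\le\lambda^{0.1}\max\big((x+y)/\sqrt k,\ \lambda\big)^{1/2}.
\end{equation}
We work on this event.

We may assume that $\sigma_0:=2n/\sqrt k\ge\lambda$. Define
$\sigma_{r+1}:=\max(\sigma_r^{0.8},\lambda)$. By \eqref{param}, the value
$\lambda$ is reached after at most $1+5\delta\ln\lambda$ steps. We show by
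induction that subpaths of length at least $\sigma_r\sqrt k$ have aspect ratio
at most $C_1^r$, where $C_1$ is an absolute constant not depending on $\delta$.
We choose $\delta$ so small that $C_1^r\le\lambda^{0.1}$ throughout. The case
$r=0$ is trivial.

Consider a subpath with displacement $(s,t)$, where $s\le t$ without loss of
generality, and $\sigma_{r+1}\sqrt k\le s+t<\sigma_r\sqrt k$. Extend it to a
subpath of length in $[\sigma_r\sqrt k,\sigma_r\sqrt k+2)$, with displacement
$(x,y)$. Apply \eqref{conc} to the box of the extension and to the boxes of its
three parts. By near-optimality and superadditivity,
$$f(x,y)\le f(x-s,y-t)+f(s,t)+C\lambda^{0.1}\sqrt{\sigma_r}.$$
Claim \ref{means} and the induction hypothesis now give
$$\frac{c\,t}{\sqrt{C_1^rk}}\le C\sqrt{\frac{st}{k}}+C\lambda^{0.1}\sqrt{\sigma_r}.$$
Since $t/\sqrt k\ge\sigma_r^{0.8}/2\ge\lambda^{0.3}\sqrt{\sigma_r}/2$, the last
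term is at most half of the left side. Hence $t/s\le C\cdot C_1^r$, and we take
$C_1$ to be this constant $C$.
\end{proof}

\subsection{The number of nearly optimal cells}

For a cell $(i,j)\in[1,n]^2$, define its \emph{gap} by
$$\Delta(i,j):=L_n-L(X_{[1,i)};Y_{[1,j)})-L(X_{(i,n]};Y_{(j,n]})\ \ge0.$$

\begin{lemma}\label{few}
Let $N:=\min(n,k^{0.6})$. W.o.p., every position of $X$ or $Y$ belongs to at
most $N$ cells of gap at most $g$.
\end{lemma}

The idea is as follows. Many such cells would give many nearly optimal paths
that use the same block of $X$ and disjoint blocks of $Y$. Each of these paths
has a fair chance of being improved within its block, and the chances are
nearly independent. One of the paths would then beat the optimum.

A \emph{grid box} is a box whose corners have coordinates divisible by
$\lfloor\sqrt k\rfloor$. It is \emph{admissible} if both its sides lie between
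$\lambda^{0.8}\sqrt k$ and $2\lambda\sqrt k$ and if
$\mu:=\rho|I||J|\ge\lambda^{1.8}$. In that case $\mu\le160\lambda^2$ and
$\kappa(\mu)\ge\lambda^{0.3}$. Put
$$z(I,J):=2\sqrt\mu+(D_1+1)\kappa(\mu).$$
For $I\times J\subset[1,n]^2$, let $W(I,J)$ be the LCS length of the prefixes
before $I$ and $J$, plus the LCS length of the suffixes after them. Then
\begin{equation}\label{W}
W(I,J)+L(X_I;Y_J)\le L_n,
\end{equation}
and $W(I,J)$ does not depend on $X_I$.

\begin{claim}\label{block}
Let $n>k^{0.6}$. W.o.p., for every cell $(i,j)$ of gap at most $g$ there is an
admissible box $I\times J\subset[1,n]^2$, lying entirely within distance
$5\lambda^2\sqrt k$ of $(i,j)$, such that $W(I,J)+z(I,J)>L_n$.
\end{claim}

\begin{proof}
In an admissible box, two matches share a position with probability at most
$C\lambda^3/\sqrt k$. If no two do, then, given their number, the matches form
a uniformly random permutation. This follows by permuting the letters of $X_I$.

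The indicator of a match is independent of the family of cells that share no
position with it. By the Chen--Stein bound \cite{AGG}, the total variation
distance between the number of matches and a Poisson variable of mean $\mu$ is
at most
$$C|I||J|(|I|+|J|)\Big(\rho^2+\sum_ap_a^3\Big)\le C\lambda^3/\sqrt k.$$
So the score is within $C\lambda^3/\sqrt k$ of $\Lambda(\mu)$ in total
variation. Call the box \emph{high} if its score is at least
$2\sqrt\mu+D_1\kappa(\mu)$. By \eqref{up}, this has probability at most
$2\lambda^{-6}$.

Let $B:=\lceil\lambda\rceil$. Consider sequences of $B$ admissible boxes that
start in $[0,n]^2$, and in which each box lies after its predecessor in both
coordinates, at distance at most $2\lambda\sqrt k$. (Boxes may extend beyond
$n$.) There are at most $n^2(C\lambda)^{4B}$ such sequences, and the scores
along each are independent. Hence w.o.p.\ no such sequence consists of high
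boxes only. Assume this, and assume the conclusion of Claim \ref{slope}.

If $\Delta(i,j)\le g$, some $g$-optimal path passes through $(i,j)$. Going
forward or backward from there, mark off $2B$ consecutive pieces with lengths
in $[\lambda\sqrt k,\lambda\sqrt k+2)$. Each piece spans a box. Its \emph{outer}
box is the smallest grid box containing that box, and its \emph{inner} box is
the largest grid box contained in it. By Claim \ref{slope}, both are
admissible, and the outer boxes of every second piece form a sequence of the
kind just counted. So some piece has an outer box that is not high.

Let $I\times J$ be the inner box of this piece, and let $\mu$ and $\mu^+$ be
the parameters of its inner and outer boxes. Their sides differ by at most
$2\sqrt k$, so
$\sqrt{\mu^+}-\sqrt\mu\le C\lambda^{-0.8}\sqrt\mu\le C\lambda^{0.2}$.
Both $\lambda^{0.2}$ and $g$ are $o(\kappa(\mu))$. Therefore
$$W(I,J)\ge L_n-g-2\sqrt{\mu^+}-D_1\kappa(\mu^+)>L_n-z(I,J).\qedhere$$
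\end{proof}

\begin{claim}\label{lucky}
W.o.p., the word $Y$ has the following property. For all admissible boxes
$I\times J_1,\ldots,I\times J_m$ in $[1,n]^2$ with $J_1,\ldots,J_m$ disjoint,
$$P\big(L(X_I;Y_{J_r})<z(I,J_r)\text{ for all }r\le m\ \big|\ Y\big)\le e^{-c\lambda}.$$
\end{claim}

\begin{proof}
By Hoeffding's inequality, w.o.p.\ every interval $J\subset[1,n]$ with
$|J|\ge\sqrt k$ satisfies $\sum_{j\in J}p_{Y_j}\ge(1-k^{-0.1})\rho|J|$.

A fixed union $J_1\cup\dots\cup J_m$ has $T\le2m\lambda\sqrt k$ positions. The
number of its letters that repeat an earlier one is dominated by a binomial
variable of mean $40T^2/k\le Ck^{0.02}$. There are at most
$n^{2m}\le\exp(k^{0.02})$ unions. Hence w.o.p., in every union all but at most
$k^{0.3}$ positions are \emph{unique}, meaning that their letter occurs only
once in the union. For such $Y$,
\begin{equation}\label{mass}
\sum_{j\in J_r\text{ unique}}p_{Y_j}\ge(1-1/\lambda)\rho|J_r|.
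\end{equation}

Fix such a $Y$. Let $X'$ be an i.i.d.\ word whose length is Poisson with mean
$(1-1/\lambda)|I|$. It can be coupled to be a prefix of $X_I$, except with
probability $\exp(-c|I|/\lambda^2)$. We realize $X'$ by independent Poisson
processes on $[0,1]$, one for each letter. Let $F_r$ be the LCS length of $X'$
with the subword of $Y_{J_r}$ formed by the unique positions. These subwords
use disjoint sets of letters, so $F_1,\ldots,F_m$ are independent.

For each unique $j\in J_r$, spread the arrivals of the letter $Y_j$ uniformly
over a horizontal strip of height $p_{Y_j}$. Stack the strips in the order of
$j$. This gives a homogeneous Poisson process, whose total mean is at least
$\mu':=(1-2/\lambda)\mu$ by \eqref{mass}, where $\mu=\rho|I||J_r|$. Its longest
increasing chain has size $F_r$, unless some strip contains two points. The
latter has probability at most $C\lambda^3/\sqrt k$.

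Since $\sqrt\mu-\sqrt{\mu'}\le C$, we have
$2\sqrt{\mu'}+(D_1+2)\kappa(\mu')\ge z(I,J_r)$. By \eqref{low} and
\eqref{param},
$$P\big(F_r\ge z(I,J_r)\big)\ge\lambda^{-D_2}-C\lambda^3/\sqrt k
\ge\tfrac12\lambda^{-D_2}.$$
The claim follows from independence and $m\ge\lambda^{D_2+1}$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{few}]
We may assume $n>k^{0.6}$. By symmetry it is enough to treat the positions of
$X$. Suppose that the event of Claim \ref{block} holds and that some $i$
belongs to more than $k^{0.6}$ cells of gap at most $g$.

Among these cells, choose $ck^{0.1}/\lambda^2$ whose second coordinates are more
than $10\lambda^2\sqrt k$ apart. Their boxes from Claim \ref{block} have
disjoint intervals $J$, and there are at most $C\lambda^4$ possibilities for
$I$. By \eqref{param}, some $m$ of the boxes have the same $I$. So, for some
$I$ and some integer $x\in[0,n]$, the following event $E(I,x)$ occurs:
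\begin{quote}
$L_n=x$, and there are admissible boxes $I\times J_1,\ldots,I\times J_m$ with
disjoint $J_r$ such that $W(I,J_r)+z(I,J_r)>x$ for all $r$.
\end{quote}

Fix $I$ and $x$. Condition on $Y$ and on the letters of $X$ outside $I$. This
determines whether such intervals $J_r$ exist. If they do, select them by a
fixed rule. By \eqref{W}, the equality $L_n=x$ forces
$L(X_I;Y_{J_r})<z(I,J_r)$ for every $r$. For $Y$ as in Claim \ref{lucky}, this
has conditional probability at most $e^{-c\lambda}$. A union bound over $I$ and
$x$ finishes the proof.
\end{proof}

\subsection{Exchanging two letters on a cluster}

Fix two letters $a\ne b$ and a position $i$ of $X$. Let $\omega$ denote the
other $2n-1$ letters, and put
$$D_i(\omega):=L_n\big|_{X_i=a}-L_n\big|_{X_i=b}\in\{-1,0,1\}.$$
Differentiating the product measure, and using the symmetry between $X$ and
$Y$, we get
\begin{equation}\label{russo}
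\frac{\partial l_n}{\partial p_a}-\frac{\partial l_n}{\partial p_b}
=\frac2n\sum_{i=1}^nED_i.
\end{equation}
A position other than $i$ is \emph{special} if its letter is $a$ or $b$. To
\emph{flip} it is to exchange these two letters there. Flipping all special
positions reverses the sign of $D_i$, but it can change the probability of
$\omega$ greatly. We want to reverse the sign with only a few flips.

\medskip\noindent\textbf{Example.} Let $n=2$, $i=1$, $X_2=b$ and $Y=(a,d)$,
where $d$ is a third letter. Then $D_1=1$, because of the partner $Y_1$.
Flipping $Y_1$ alone gives $D_1=0$, since $Y_1$ now matches $X_2$. Flipping
$X_2$ as well gives $D_1=-1$. So one has to follow partners of partners, through
cells that need not be matches.

\medskip
For a set $K$ of positions, let $L^K$ and $\Delta^K$ denote the score and the
gaps after the letters in $K$ are \emph{erased}, that is, replaced by blanks
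that match nothing. Erasing one letter changes each gap by at most $1$.
Replacing one letter by another changes it by at most $2$.

We define the \emph{cluster} $K(\omega)$ in stages, starting from
$K_1:=\{i\}$. At stage $s<R$, a \emph{candidate} is a special position
$v\notin K_s$ that forms, with some position of $K_s$, a cell with
$$\Delta^{K_s}\le s^2.$$
If there is no candidate, stop and set $K:=K_s$. Otherwise let $K_{s+1}$ consist
of $K_s$ and the first candidate, in a fixed order of the positions. If $K_R$ is
reached, let $K$ consist of $i$ and all special positions.

Let $\omega'$ be obtained from $\omega$ by flipping $K(\omega)\setminus\{i\}$.
The tolerance $s^2$ grows with the stage so that this flip cannot affect any
earlier decision.

\begin{lemma}\label{swap}
We have $K(\omega')=K(\omega)$ and $D_i(\omega')=-D_i(\omega)$. In particular,
$\omega\mapsto\omega'$ is an involution.
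\end{lemma}

\begin{proof}
Flips do not change the set of special positions. If $K_R$ is reached, the map
renames $a$ and $b$ everywhere, and both statements are clear. So suppose that
the construction stops at stage $s$, with $K=K_s$.

Call a cell \emph{crossing} if exactly one of its positions lies in $K$. Fill
the positions of $K$ arbitrarily with $a$'s, $b$'s and blanks. A crossing match
has a special position outside $K$, so it has $\Delta^K>s^2$ by the stopping
rule. Any chain has at most $s$ matches that involve $K$. Removing these leaves
a chain of the words with $K$ erased. Hence
\begin{equation}\label{closed}
\text{no chain of size at least $L^K-s^2+s$ contains a crossing match.}
\end{equation}
Flipping all non-blank letters of $K$ preserves the non-crossing matches. It
therefore preserves the whole family of chains of size at least $L^K-s^2+s$.
This family contains the longest chains, since they have size at least $L^K$.

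First apply this with no blanks. The score of $(\omega,X_i=a)$ equals the score
of $(\omega',X_i=b)$, and likewise with $a$ and $b$ interchanged. So
$D_i(\omega')=-D_i(\omega)$.

Next apply it with blanks on $K_r$, where $r<s$. Then $L^{K_r}$ is the same for
$\omega$ and $\omega'$. A cell has $\Delta^{K_r}\le r^2$ exactly when there is a
chain of size at least $L^{K_r}-r^2$ whose matches all lie strictly before or
strictly after the cell in both coordinates. Since
$$L^{K_r}-r^2\ge L^K-(s-1)^2\ge L^K-s^2+s,$$
these chains are also the same for $\omega$ and $\omega'$. Thus each stage $r<s$
makes the same choice for both configurations. At stage $s$ the erased words
are identical, so the construction stops for $\omega'$ too.
\end{proof}

Put $q:=p_a+p_b\le80/k$.

\begin{claim}\label{size}
$E\big[\,|K|\,1_{\{|K|\ge3\}}\big]\le6R^3q^2N^2$.
\end{claim}

\begin{proof}
Let $2\le s\le R$, and fix distinct positions $v_2,\ldots,v_s$ other than $i$.
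They are all special with probability $q^{s-1}$. Conditionally on this, $\omega$
can be generated from an unconditioned pair of words $\omega^*$ by replacing the
letters at these positions.

Suppose that the construction then adds $v_2,\ldots,v_s$ in this order. Each
$v_r$ forms, with $i$ or an earlier $v_{r'}$, a cell with
$\Delta^{K_{r-1}}\le R^2$. The erased words differ from $\omega^*$ in at most
$R$ positions. So in $\omega^*$ this cell has gap at most $R^2+2R=g$.

If $\omega^*$ satisfies the conclusion of Lemma \ref{few}, there are at most
$(RN)^{s-1}$ sequences $v_2,\ldots,v_s$ with this property. Summing over all
sequences gives
$$P(K_s\text{ is reached})\le
q^{s-1}\Big((RN)^{s-1}+(2n)^Re^{-c\lambda^{0.2}}\Big)\le2(qRN)^{s-1},$$
because $R\ln(2n)\le C\lambda^{0.08}$. Unless $K_R$ is reached, $|K|\le R$.
The expectation in the claim is therefore at most
$2R(qRN)^2+4n(qRN)^{R-1}$. Finally, $qRN\le1/e$ and $R-3\ge\ln n$, so
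$n(qRN)^{R-3}\le1$.
\end{proof}

\subsection{The gradient of $l_n$ and its minimum}

\paragraph{The proof of Theorem \ref{thm2}.}
Let $A_{ij}$ be the event that the cell $(i,j)$ has gap $0$ after both its
positions are erased. This event is independent of $(X_i,Y_j)$. Define
$$h:=\frac1n\sum_{i,j=1}^nP(A_{ij}).$$
This is a polynomial in $p$, and it does not depend on $a$ and $b$.

We first bound $h$ from below. If $n^2\le k/80$, then with probability at least
$1/2$ there is no match at all. Hence $P(A_{ij})\ge1/2$ and $h\ge n/2$. Now let
$n^2>k/80$. If erasing $X_i$ lowers the score, then a longest chain contains
some match $(i,j)$, and $A_{ij}$ holds for this $j$. By \eqref{incr},
$$\rho\sum_jP(A_{ij})\ge f(n,n)-f(n-1,n)\ge c/\sqrt k.$$
In both cases $h\ge c\min(n,\sqrt k)$.

In proving \eqref{grad} we may assume, by continuity and symmetry, that
$p_a\ge p_b>0$. Put
$$\beta:=\tfrac12\ln(p_a/p_b),\qquad\theta:=\tanh\beta=(p_a-p_b)/q.$$
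Let $M(\omega)$ be the number of $a$'s minus the number of $b$'s on
$K\setminus\{i\}$. Then $P(\omega)/P(\omega')=e^{2\beta M(\omega)}$. By Lemma
\ref{swap}, both $D_i$ and $M$ change sign under the involution. Averaging over
each pair $\{\omega,\omega'\}$ gives the exact identity
\begin{equation}\label{identity}
ED_i=E\big[D_i\tanh(\beta M)\big].
\end{equation}

Let $Z_i$ be the number of special positions $j$ of $Y$ for which $A_{ij}$
holds. Then $EZ_i=q\sum_jP(A_{ij})$. Every such $j$ belongs to $K$. Indeed, as
long as $j\notin K_s$, we have $\Delta^{K_s}(i,j)\le s$, so $j$ remains a
candidate. We compare $D_i\tanh(\beta M)$ with $\theta Z_i$ in three cases.
\begin{itemize}
\item If $|K|=1$, both vanish.
\item If $|K|=2$, then $K$ consists of $i$ and a position $j$ of $Y$. By
\eqref{closed}, for $X_i\in\{a,b\}$ the score equals
$L^K+1_{A_{ij}}1_{\{X_i=Y_j\}}$. Hence $D_i=M1_{A_{ij}}$ with $M=\pm1$, and
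$D_i\tanh(\beta M)=\theta1_{A_{ij}}=\theta Z_i$.
\item If $|K|\ge3$, both are at most $\theta|K|$ in absolute value, because
$|\tanh(\beta M)|\le|M|\tanh\beta$.
\end{itemize}
Now \eqref{identity}, Claim \ref{size} and $\theta q=p_a-p_b$ give
$$\Big|ED_i-(p_a-p_b)\sum_jP(A_{ij})\Big|\le12(p_a-p_b)R^3qN^2.$$
Insert this in \eqref{russo}. We obtain \eqref{grad}, with
$$|\zeta_{ab}|\le\frac{CR^3\min(n,k^{0.6})^2}{k\min(n,\sqrt k)}
\le CR^3k^{-0.3}\le k^{-1/4}.$$
Finally, $l_n$ is symmetric in the letters, and by \eqref{grad} it strictly
decreases as mass moves from a more probable letter to a less probable one.
This is strict Schur convexity. \qed

\paragraph{The proof of Theorem \ref{thm}.}
By Claim \ref{means} and the bound $f(n,n)\le n^2\rho$, we have
$l_n(u)\le C\min(n,\sqrt k)/k$. Hence, throughout $\mathcal P_k$,
\begin{equation}\label{hl}
h\ge c\,k\,l_n(u).
\end{equation}
Now let $p$ be any law on $k$ letters. We transform it into $u$ in three steps.

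\emph{Step 1: splitting the heavy letters.} Split each letter with $p_a>40/k$
into $\lceil kp_a/40\rceil$ equally likely new letters, called \emph{pieces}.
Each piece has probability in $(20/k,40/k]$. If $s$ is the number of pieces,
then $s\le k/20$. The new law $p'$ has $k+e$ letters for some $0\le e\le s$, so
$p'\in\mathcal P_k$. Merging letters destroys no match, and therefore
$l_n(p)\ge l_n(p')$.

\emph{Step 2: returning to $k$ letters.} The $3s$ least probable letters of $p'$
each have probability at most $1/(k-3s)\le2/k$. Among them choose $e$ disjoint
pairs and $s$ further letters. During a unit of time, make the following
transfers simultaneously and at constant speed. In each pair, move all the mass
of one letter to the other. From each piece, move mass $5/k$ to its own letter
among the $s$ further ones.

The law stays in $\mathcal P_k$. Within a pair, the probabilities differ by at
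most $4/k$, and the mass moved is at most $2/k$. A piece always exceeds its
recipient by at least $15/k-7/k=8/k$. By Theorem \ref{thm2}, the time derivative
of $l_n$ is at most
$$\frac{2h}{k^2}\Big(8e(1+k^{-1/4})-40s(1-k^{-1/4})\Big)\le-\frac{hs}{k^2}.$$
Discard the $e$ emptied letters. We obtain a law $p''\in\mathcal P_k$ on $k$
letters, and by \eqref{hl},
$$l_n(p')-l_n(p'')\ge c\,l_n(u)\,s/k.$$

\emph{Step 3: moving to the uniform law.} Put $d:=p''-u$, so that
$\sum_ad_a=0$. For $0\le t\le1$, Theorem \ref{thm2} gives
$$\frac{d}{dt}\,l_n(u+td)
=\frac1{2k}\sum_{a,b}(d_a-d_b)
\Big(\frac{\partial l_n}{\partial p_a}-\frac{\partial l_n}{\partial p_b}\Big)
\ge\frac{th}{2k}\sum_{a,b}(d_a-d_b)^2=th\|d\|_2^2.$$
By \eqref{hl} and $k\|d\|_2^2\ge\|d\|_1^2$, we conclude that
$l_n(p'')-l_n(u)\ge c\,l_n(u)\|d\|_1^2$.

Steps 1 and 2 altered at most $4s$ letters of $p$, of total mass at most
$46s/k$. Hence $\|p-u\|_1\le\|d\|_1+50s/k$. Adding the three steps,
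$$l_n(p)-l_n(u)\ge c\,l_n(u)\Big(\frac sk+\|d\|_1^2\Big)
\ge c\,l_n(u)\,\|p-u\|_1^2,$$
which is \eqref{main}. \qed

\begin{thebibliography}{99}

\bibitem{Alexander} K.~S. Alexander. The rate of convergence of the mean length
of the longest common subsequence. \emph{Ann. Appl. Probab.} 4:1074--1082, 1994.

\bibitem{AGG} R. Arratia, L. Goldstein and L. Gordon. Two moments suffice for
Poisson approximations: the Chen--Stein method. \emph{Ann. Probab.} 17:9--25,
1989.

\bibitem{BDJ} J. Baik, P. Deift and K. Johansson. On the distribution of the
length of the longest increasing subsequence of random permutations.
\emph{J. Amer. Math. Soc.} 12:1119--1178, 1999.

\bibitem{BC} B. Bukh and C. Cox. Periodic words, common subsequences and frogs.
arXiv:1912.03510.

\bibitem{CS} V. Chv\'atal and D. Sankoff. Longest common subsequences of two
random sequences. \emph{J. Appl. Probab.} 12:306--315, 1975.

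\bibitem{Heineman} G.~T. Heineman, C. Miller, D. Reichman, A. Salls,
G. S\'ark\"ozy and D. Soiffer. Improved lower bounds on the expected length of
longest common subsequences. arXiv:2407.10925.

\bibitem{HX} C. Houdr\'e and C. Xu. A note on the expected length of the longest
common subsequences of two i.i.d.\ random permutations. arXiv:1703.07691.

\bibitem{KLM} M. Kiwi, M. Loebl and J. Matou\v{s}ek. Expected length of the
longest common subsequence for large alphabets. \emph{Adv. Math.}
197:480--498, 2005.

\bibitem{LMT} J. Lember, H. Matzinger and F. Torres. The rate of the convergence
of the mean score in random sequence comparison. arXiv:1011.2688.

\bibitem{Lueker} G.~S. Lueker. Improved bounds on the average length of longest
common subsequences. \emph{J. ACM} 56(3), 2009.

\bibitem{Newman} C.~M. Newman. A surface view of first-passage percolation. In
\emph{Proceedings of the International Congress of Mathematicians (Z\"urich,
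1994)}. Birkh\"auser, 1995.

\bibitem{Sep} T. Sepp\"al\"ainen. Large deviations for increasing sequences on
the plane. \emph{Probab. Theory Related Fields} 112:221--244, 1998.

\bibitem{Tal} M. Talagrand. Concentration of measure and isoperimetric
inequalities in product spaces. \emph{Publ. Math. IH\'ES} 81:73--205, 1995.

\bibitem{WSK} J.-S. Wang, R.~H. Swendsen and R. Koteck\'y. Antiferromagnetic
Potts models. \emph{Phys. Rev. Lett.} 63:109--112, 1989.

\end{thebibliography}
\end{document}
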